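\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[title]{appendix}
\usepackage[onehalfspacing]{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\B}{\hat{\mathcal B}}
\newcommand{\toprob}{\overset{p}{\rightarrow}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{What a judge design identifies under clustering on the judge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
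When the cases of one judge are dependent, leave-out estimators are biased, and leaving out the judge leaves no instrument. We determine what can be learned in this situation. Cases are randomly assigned, the judge matters only through her decisions, and these decisions may depend on her whole docket in any way. The data then identify the size of the bias of the jackknife estimator, but in general not its sign. With $k$ judges, a constant effect and first stage strength $\lambda$, which is proportional to $|F-1|$, the minimax error of a point estimate is of order $(1+\lambda)^{-1/2}$, however many judges there are. For a pair of estimates it is of order $(1+\lambda\sqrt k)^{-1/2}$, and no list of fixed length has a better rate. The optimal pair has a closed form and is consistent under the same strength condition as is needed for independent data. The lower bounds hold even for monotone judges. They imply that confidence intervals of the conventional length have worst case coverage tending to zero, whichever way their standard errors are clustered. We also give conditions under which the right member of the pair can be selected. With heterogeneous effects and $m$ cases per judge, one member is within order $k^{-1/4}+m^{-1/4}$ of the weighted local average treatment effect.
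\end{abstract}

\section{Introduction}
A judge design instruments the decision in a case by the decisions that the same judge took in other cases. This is valid if those other decisions are unrelated to the unobservables of the case at hand. Random assignment does not guarantee that. A judge may have a quota, or she may compare each defendant with the others she sees. One dangerous defendant then changes how the rest of the docket is treated. \citet{leibovitch2016} and \citet{chen2016} document that decisions do depend on the other cases of the decision maker.

Applied researchers often allow for dependence between the cases of a judge. Of the 65 studies surveyed by \citet{lw2024}, 30 cluster their main standard errors on the judge and 8 more do so as a check. \citet{lw2024} point out that dependence also biases the point estimate, and they construct estimators that remove the bias for several clustering dimensions at once. The judge is the dimension that they leave unresolved. Deleting all pairs of cases with a common judge deletes the instrument, and judge fixed effects absorb it.

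In this paper we resolve that case. If the outcome errors may have arbitrary judge level shocks, nothing is identified. Random assignment and the exclusion restriction rule out such shocks, so we keep these two assumptions. We assume nothing about the first stage. Every decision of a judge may thus be correlated with the error of every case she hears.

Our starting point is elementary. The jackknife Anderson--Rubin (AR) statistic is a quadratic function of the hypothesised effect, and the jackknife instrumental variable estimator (JIVE) is its vertex. Clustering on the judge moves the vertex, but the true effect remains an approximate root. Half the distance between the two roots therefore estimates the absolute error of the JIVE. We give a finite sample bound that allows for any number of stratum fixed effects and for clustering of the errors on other dimensions.

Our main result is that the two roots are optimal. We construct two populations of monotone judges, with opposite treatment effects, that generate exactly the same data. Hence one number cannot replace the pair. We also construct a continuum of populations that cannot be told apart from a textbook judge design. Hence the pair cannot converge faster. With $k$ judges and first stage strength $\lambda$, the minimax errors are of order
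\[
(1+\lambda)^{-1/2}\ \text{ for one estimate},\qquad (1+\lambda\sqrt k)^{-1/2}\ \text{ for two estimates}.
\]
The pair is consistent exactly when $\lambda\sqrt k\to\infty$, which is also the threshold for independent data. At a fixed strength, however, clustering on the judge can hide a bias of order $k^{1/4}$ conventional standard errors. Clustering the standard errors does not protect against it.

We then turn to the choice between the roots. One rule is consistent whenever the effect is point identified. A second rule, which takes the root on the side of the ordinary least squares (OLS) estimate, is uniformly consistent if judges grade on a curve. Finally, we show that one of the roots estimates a weighted local average treatment effect (LATE) when effects are heterogeneous and caseloads are large.

\paragraph{Literature review}
The JIVE of \citet{aik1999} was adapted to fixed effects by \citet{csw2023}, to one-way clustering by \citet{ligtenberg2023} and \citet{flm2025}, and to multidimensional clustering by \citet{lw2024}. Recent distribution theory covers heterogeneous effects \citep{yap2024}, clusters \citep{wu2026}, and both together with many controls \citep{kmwz2026}. \citet{msj2025} allow regressors to be correlated with the errors of other observations, given a known set of pairs for which they are not. In a judge design all these methods need pairs of cases of one judge for which the decision in one is uncorrelated with the error in the other. We need no such pair. \citet{kolesar2015} treat the complementary problem, in which judges have direct effects that are uncorrelated with their leniency. See \citet{cfl2025} and \citet{ghk2025} for guides to current practice.

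Several of our tools are known. The jackknife AR statistic is due to \citet{crudu2021} and \citet{ms2022}, and the latter paper establishes the threshold for independent data. \citet{ir2005} show that randomisation tests in instrumental variable models need no first stage model. Variance contrasts and quadratic moments are used to identify social interactions by \citet{graham2008} and \citet{lee2007}. Covariance restrictions with two solutions appear in \citet{rigobon2003}, and fourth root rates at a double root in \citet{sargan1983}. One of our lower bounds uses the mixture method described in \citet{ingster2003}, and the other uses an acceptance step like that of the Metropolis algorithm. To our knowledge the identification result for judge designs, the minimax rates and the guarantee for the LATE are new.

\paragraph{Outline}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:roots} introduces the two roots and Section~\ref{sec:optimal} shows that they are optimal. Section~\ref{sec:choose} is about the choice between them and Section~\ref{sec:het} about heterogeneous effects. Section~\ref{sec:conclusion} discusses implications and limitations. The theorems are proved in the appendices.

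\paragraph{Notation}
The projection on the columns of $\bs Z$ is $\bs P_Z$, and $\bs\iota$ is a vector of ones. The Euclidean, Frobenius and $L^p$ norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$. The distance from $b$ to a set $\mathcal B$ is $\dist(b,\mathcal B)$, and $x_+=\max\{x,0\}$. The letters $c$ and $C$ denote positive constants that may change between appearances. They are absolute unless stated otherwise.

\section{Model and clustering}\label{sec:model}
There are $n$ cases and $k\geq2$ judges. Case $i$ is heard by judge $J(i)$, and the cases of a judge form her docket. The outcomes satisfy
\begin{equation}\label{eq:model}
\bs y=\bs X\beta+\bs W\bs\Gamma+\bs\varepsilon,
\end{equation}
where $X_i\in\{0,1\}$ indicates conviction and $\bs W$ contains dummies for the strata, such as court by month, within which cases are assigned. The judge dummies are $\bs Z$. We condition on $\bs Z$ and $\bs W$ throughout. There is no equation for $\bs X$.

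A \emph{jackknife matrix} is a nonzero, nonrandom, symmetric $n\times n$ matrix $\bs A$ with zero diagonal and $\bs A\bs W=\bs 0$. The fixed effect JIVE matrix of \citet{csw2023} is an example. So is, in a model without controls, the multidimensional cluster JIVE matrix of \citet{lw2024}. The corresponding estimator is $\hat\beta_J=\bs X'\bs A\bs y/\bs X'\bs A\bs X$.

The \emph{balanced design} has one stratum and $m\geq2$ cases per judge. For this design we always use
\[
\bs A=\bs P-\gamma\bs M,\qquad \bs P=\bs P_Z-\bs P_\iota,\quad \bs M=\bs I-\bs P_Z,\quad \gamma=\frac{k-1}{n-k}\leq\frac2m .
\]
This is a jackknife matrix with $\|\bs A\|_F^2\leq2(k-1)$. We measure the strength of the first stage by
\[
\hat\lambda=\frac{\bs X'\bs A\bs X}{k-1}=\hat\sigma_\eta^2(F-1),\qquad \hat\sigma_\eta^2=\frac{\bs X'\bs M\bs X}{n-k}\leq\frac12,
\]
where $F$ is the usual $F$ statistic of the judge dummies. We say that the \emph{judges are random} if the dockets $\{(X_i,\varepsilon_i):J(i)=j\}$ are independent and identically distributed (i.i.d.) over $j$ and the cases in a docket are exchangeable. Exchangeability can always be obtained by numbering the cases of a docket at random. Subscripts 1 and 2 then refer to two cases of one judge, and $\bar X_j$ and $\bar y_j$ are docket means.

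With random judges, finite variances, $\cov(X_1,X_2)\neq0$ and $k\to\infty$, the law of large numbers gives
\begin{equation}\label{eq:bias}
\hat\beta_J\toprob\beta_J=\beta+\frac{\cov(X_1,\varepsilon_2)}{\cov(X_1,X_2)} .
\end{equation}
Suppose for example that each judge convicts her most serious cases up to a personal quota, which is drawn independently of her docket. Her number of convictions is then uncorrelated with $\varepsilon_2$, so $\cov(X_1,\varepsilon_2)=-\cov(X_1,\varepsilon_1)/(m-1)$. The JIVE is inconsistent as soon as there is any selection.

If the dependence within a docket is completely unrestricted, no other estimator can succeed either.

\begin{lemma}\label{lem:nothing}
Consider the balanced design with random judges and integrable outcomes. Let $b$ be any number such that $\bar X_j$ is not almost surely an affine function of $\bar y_j-b\bar X_j$. Then the data are also generated by a model with $\beta=b$ and two types of judges, who have different conviction rates and the same mean error.
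\end{lemma}

\begin{proof}
By assumption the functional $\psi\mapsto\E(\psi\bar X_j)$ on bounded functions of $(\bar X_j,\bar y_j)$ is not a linear combination of $\E(\psi)$ and $\E(\psi(\bar y_j-b\bar X_j))$. So there is a $\psi$ with $|\psi|\leq1$ at which the last two vanish and the first does not. Given the docket, assign type $s=\pm1$ with probability $(1+s\psi)/2$, and take $y_i-bX_i$ as the errors.
\end{proof}

Some restriction on the errors is thus needed. The design itself supplies one. Write $\hat\sigma_t^2(\bs e)$ for the unbiased sample variance of a vector $\bs e$ in stratum $t$, with value zero if the stratum has a single case.

\begin{assumption}\label{ass:random}
The distribution of $\bs\varepsilon$ is invariant under permutations within strata, and $\E(\hat\sigma_t^4(\bs\varepsilon))\leq\sigma^4$ for all $t$.
\end{assumption}

Suppose that the errors do not depend on the assignment, which is the exclusion restriction, and that the cases of each stratum are allocated at random to the judges' slots. If we index cases by slot, the invariance holds whatever the dependence between the errors was before assignment. They may be clustered on any number of known or unknown dimensions. If cases are assigned in batches, one can take the batches as units, since Section~\ref{sec:roots} only uses $X_i\in[0,1]$.

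Alternatively, one can restrict the errors as \citet{lw2024} do. Let $[G(i)]$ contain $i$ and the cases that share a cluster with $i$ on some dimension other than the judge.

\begin{assumption}\label{ass:md}
For all $i$, $\E(\varepsilon_i)=0$, $\E(\varepsilon_i^4)\leq\sigma^4$ and $\varepsilon_i$ is independent of $\{\varepsilon_l:l\notin[G(i)]\}$. The set $[G(i)]$ has at most $d$ elements and $A_{il}=0$ for $l\in[G(i)]$.
\end{assumption}

Neither assumption involves $\bs X$.

\section{Two roots}\label{sec:roots}
The numerator of the jackknife AR statistic is
\begin{equation}\label{eq:Q}
Q(b)=(\bs y-\bs Xb)'\bs A(\bs y-\bs Xb)=Q(\hat\beta_J)+\bs X'\bs A\bs X\,(b-\hat\beta_J)^2 .
\end{equation}
The JIVE relies on $Q'(\beta)=-2\bs X'\bs A\bs\varepsilon$ having mean zero, which fails under clustering on the judge. But $Q(\beta)=\bs\varepsilon'\bs A\bs\varepsilon$ still has mean zero. We therefore estimate $\beta$ by the pair $\B=\{\hat\beta_-,\hat\beta_+\}$, where
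\begin{equation}\label{eq:roots}
\hat\beta_\pm=\hat\beta_J\pm\hat r,\qquad \hat r=\left(-\frac{Q(\hat\beta_J)}{\bs X'\bs A\bs X}\right)_+^{1/2}.
\end{equation}
These are the real parts of the roots of $Q$. For $\alpha\in(0,1)$ put
\[
h=\left(\frac{12}{\alpha}\right)^{1/4}\left(\frac{\|\bs A\|_F}{|\bs X'\bs A\bs X|}\right)^{1/2}.
\]
If $\bs X'\bs A\bs X=0$ we set $h=\infty$ and $\hat\beta_J=\hat r=0$.

\begin{theorem}\label{thm:roots}
Under Assumption~\ref{ass:random}, with probability at least $1-\alpha$,
\[
\dist(\beta,\B)=\big|\,|\hat\beta_J-\beta|-\hat r\,\big|\leq\min\{\sigma h,\ \sigma^2h^2/\hat r\}.
\]
The same holds under Assumption~\ref{ass:md} if 12 is replaced by $2d^2$ in the definition of $h$.
\end{theorem}

In the balanced design $h$ is of order $(|\hat\lambda|\sqrt k)^{-1/2}$. At a fixed strength the error is therefore of order $k^{-1/4}$ at most, and of order $k^{-1/2}$ if the bias of the JIVE stays away from zero. Note that $\hat\lambda$ may be negative. If all judges convict exactly half of their cases, there is no variation in leniency and $F=0$. One of the roots is nevertheless consistent.

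The same geometry applies to confidence sets. Let $p(b)$ be the fraction of the within stratum permutations $\bs e$ of $\bs y-\bs Xb$ for which $|\bs e'\bs A\bs e|\geq|Q(b)|$, and let $\mathcal C=\{b:p(b)>\alpha\}$. Define the pooled standard deviation $\hat\sigma(\bs e)=(\sum_tw_t\hat\sigma_t^4(\bs e))^{1/4}$, where $w_t$ is the share of $\|\bs A\|_F^2$ that comes from the rows in stratum $t$.

\begin{theorem}\label{thm:cs}
Under Assumption~\ref{ass:random}, $\Pr(\beta\in\mathcal C)\geq1-\alpha$. Whenever $h\leq1/2$, the set $\mathcal C$ is contained in the union of the two intervals with centres $\hat\beta_\pm$ and radii $2h\,\hat\sigma(\bs y-\bs X\hat\beta_\pm)$.
\end{theorem}

The coverage statement is the argument of \citet{ir2005}. For the second statement it is essential that the test is two-sided. The usual jackknife AR test rejects only for large positive values. If $\bs X'\bs A\bs X>0$ it accepts every value between the roots, so its confidence set does not shrink when the JIVE is biased.

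\section{Optimality}\label{sec:optimal}
Theorem~\ref{thm:roots} uses a single moment. One might hope that independence of the errors, a binary treatment or monotonicity of the judges would eliminate the second root or improve the rate. We now show that they do not. In the rest of the main text the design is balanced.

\begin{assumption}\label{ass:iid}
The judges are random and the errors $\varepsilon_1,\dots,\varepsilon_n$ are i.i.d.\ with finite fourth moment.
\end{assumption}

We call the judges \emph{monotone} if $X_i=\1\{U_i\leq\Theta_{J(i)}\}$, where the pairs $(\varepsilon_i,U_i)$ are i.i.d.\ and $U_i$ is uniform on $[0,1]$. All judges then rank the cases in the same way. Only the threshold $\Theta_j$ can respond to the docket.

\subsection{The sign of the bias is not identified}

\begin{theorem}\label{thm:twins}
Let $m\geq2$, $0<\theta\leq1/2$ and $0<b\leq\min\{1/4,\,1/(20\theta\sqrt m)\}$. There are two models, one with $\beta=b$ and one with $\beta=-b$, in which $(\bs y,\bs X)$ has the same distribution for every $k$. Both satisfy Assumption~\ref{ass:iid} with $\|\varepsilon_i-\E(\varepsilon_i)\|_4\leq1$. In both, the judges are monotone and are of two equally likely types, drawn independently of their cases, whose conviction rates differ by at least $\theta/2$.
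\end{theorem}

\subsection{Minimax rates}
Let $\mathcal P(\lambda)$ be the class of models that satisfy Assumption~\ref{ass:iid} and
\[
\|\varepsilon_i-\E(\varepsilon_i)\|_4\leq1,\qquad \tfrac14\leq\E(X_i)\leq\tfrac34,\qquad \Pr(|\hat\lambda|\geq\lambda)\geq0.95 .
\]
Consider all procedures that report a list $\mathcal B$ of at most $L$ numbers. The minimax error $R_L(\lambda)$ is the infimum of the $r$ for which some such procedure has $\Pr(\dist(\beta,\mathcal B)\leq r)\geq0.9$ in every model of $\mathcal P(\lambda)$. By the length of a set we mean its Lebesgue measure.

\begin{theorem}\label{thm:minimax}
There are absolute constants $c$, $C$ and $k_0$ such that the following holds for all $k\geq k_0$, $m\geq2$ and $0\leq\lambda\leq m/128$.
\begin{enumerate}
\item[(i)] $c(1+\lambda)^{-1/2}\leq R_1(\lambda)\leq C(1+\lambda)^{-1/2}$. The upper bound is attained by two stage least squares if $\lambda>1$ and by OLS otherwise.
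\item[(ii)] $cL^{-1}(1+\lambda\sqrt k)^{-1/2}\leq R_L(\lambda)\leq C(1+\lambda\sqrt k)^{-1/2}$ for all $L\geq2$. The upper bound is attained by $\B$ if $\lambda\sqrt k>1$ and by OLS otherwise.
\item[(iii)] There is a model $P_0\in\mathcal P(\lambda)$, in which each judge decides her cases independently, with the following property. Every confidence set with coverage at least $0.9$ on $\mathcal P(\lambda)$ has expected length at least $c(1+\lambda\sqrt k)^{-1/2}$ under $P_0$. Along any sequence of $(k,m,\lambda)$, a set with length $o_p((1+\lambda\sqrt k)^{-1/2})$ under $P_0$ has worst case coverage on $\mathcal P(\lambda)$ tending to zero.
\end{enumerate}
All statements remain true if $\mathcal P(\lambda)$ is restricted to monotone judges.
\end{theorem}

With independent decisions the error of the JIVE is of order $\sqrt{1+\lambda}/(\lambda\sqrt k)$ \citep{chao2012}, so adding judges makes it consistent. Part (i) says that under clustering on the judge, adding judges does not improve the worst case rate of any point estimator. Part (ii) says that one extra number restores consistency on the whole range $\lambda\sqrt k\to\infty$.

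Part (iii) bears on current practice. If $k\to\infty$ and $\lambda\sqrt k\to\infty$, the conventional length $\sqrt{1+\lambda}/(\lambda\sqrt k)$ is of smaller order than $(1+\lambda\sqrt k)^{-1/2}$. An interval that has this length when decisions are independent therefore has worst case coverage tending to zero. The set $\mathcal C$ does have correct coverage. By Theorem~\ref{thm:cs} its length is of the optimal order in probability when the roots are bounded in probability, as they are when the JIVE is consistent.

\section{Choosing a root}\label{sec:choose}
\subsection{Using independence of the errors}
Fix $m$ and the distribution of a docket. The identified set consists of the values of $\beta$ in all models that satisfy Assumption~\ref{ass:iid} and generate the same data. Let $\hat\phi_b$ be the empirical characteristic function of the $k$ docket vectors of $\bs y-\bs Xb$, and let $\hat\phi_{b,1},\dots,\hat\phi_{b,m}$ be its marginals. Measure the dependence of the residuals by
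\[
\hat T(b)=\int\Big|\hat\phi_b(\bs t)-\prod_{i=1}^m\hat\phi_{b,i}(t_i)\Big|\,\mathrm dN(\bs 0,\bs I_m)(\bs t).
\]

\begin{theorem}\label{thm:id}
Let Assumption~\ref{ass:iid} hold with $\cov(X_1,X_2)\neq0$, and put $\beta^\circ=2\beta_J-\beta$. The identified set is $\{\beta,\beta^\circ\}$ if the variables $y_i-\beta^\circ X_i$ in a docket are mutually independent, and $\{\beta\}$ otherwise. Whenever it is a single point, the element of $\B$ with the smaller value of $\hat T$ converges in probability to $\beta$ as $k\to\infty$.
\end{theorem}

By Theorem~\ref{thm:twins} this rule, like any other, fails for some models. A uniform guarantee needs an assumption on behaviour.

\subsection{When judges grade on a curve}

\begin{assumption}\label{ass:curve}
$\cov(X_1,\varepsilon_1)\cov(X_1,\varepsilon_2)\leq0$.
\end{assumption}

To interpret this, let $V_i$ be the seriousness of case $i$, with $(V_i,\varepsilon_i)$ i.i.d.\ and $\E(\varepsilon_i|V_i)$ monotone in either direction. Let the decisions depend on the $V_i$ in the docket and on independent traits of the judge. Suppose that $X_i$ is nondecreasing in $V_i$ and nonincreasing in the seriousness of each other case. Then $\cov(X_1,\varepsilon_l)=\cov(\E(X_1|V_l),\E(\varepsilon_l|V_l))$ is the covariance of two monotone functions of $V_l$, and the signs for $l=1$ and $l=2$ are opposite. This covers quotas, relative judgements as in \citet{leibovitch2016}, and independent decisions.

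If Assumption~\ref{ass:curve} holds and $\cov(X_1,X_2)>0$, then by \eqref{eq:bias} the effect lies between the limits of the JIVE and the OLS estimator $\hat\beta_O$. So we move from the former towards the latter:
\[
\hat\beta_C=\hat\beta_J+\sign(\hat\beta_O-\hat\beta_J)\min\{\hat r,\,|\hat\beta_O-\hat\beta_J|\}.
\]

\begin{theorem}\label{thm:curve}
Consider a model in $\mathcal P(0)$ that satisfies Assumption~\ref{ass:curve}, and let $\kappa_X=\sqrt m\,\|\bar X_j-\E(\bar X_j)\|_4$. With probability at least $1-\alpha-16/k$, either $\hat\lambda\leq0$ or
\[
|\hat\beta_C-\beta|\leq C\left[\frac1{(\hat\lambda\sqrt k)^{1/2}}+\frac{1+\kappa_X}{\hat\lambda\sqrt k}+\frac1{\sqrt k}\right],
\]
where $C$ depends only on $\alpha$.
\end{theorem}

If $\kappa_X^2\leq C(1+\hat\lambda)$, which limits the kurtosis of the conviction rates, and $k^{-1/2}\leq\hat\lambda\leq k^{1/2}$, the first term dominates. The single number $\hat\beta_C$ then has the rate of the optimal pair. The direction of selection need not be known.

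\section{Heterogeneous effects}\label{sec:het}
We now replace \eqref{eq:model} by the marginal treatment effect model of \citet{hv2005}. The difference is that the thresholds may depend on everything the judges see.

\begin{assumption}\label{ass:het}
(i) The cases have i.i.d.\ files $\Phi_i$, each containing a variable $U_i$ that is uniform on $[0,1]$. (ii) $X_i=\1\{U_i\leq\Theta_{J(i)}\}$ and $y_i=Y_i(X_i)$, for random thresholds $\Theta_j\in[0,1]$. (iii) Given all files and thresholds, the pairs $(Y_i(0),Y_i(1))$ are independent over $i$, with means $f(\Phi_i)$ and $f(\Phi_i)+\tau(U_i)$ and variances at most one. (iv) $\var(f(\Phi_i))\leq1$, $|\tau|\leq K$ and $\tau$ is Lipschitz with constant $K$.
\end{assumption}

Judges may thus select on levels through $f$ and on gains through $\tau$. Their thresholds need not be independent of each other. Let $\bar\Theta$ be the average threshold, $\Delta_j=\Theta_j-\bar\Theta$ and $s^2=\sum_j\Delta_j^2/k$. With $\mu(v)=\int_0^v\tau(u)\,\mathrm du$, the target is
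\[
\beta^*=\frac{\sum_j\Delta_j\mu(\Theta_j)}{\sum_j\Delta_j^2}=\frac{\sum_{j<l}(\Theta_j-\Theta_l)(\mu(\Theta_j)-\mu(\Theta_l))}{\sum_{j<l}(\Theta_j-\Theta_l)^2}.
\]
This is a convex average of the LATEs of \citet{ia1994} between pairs of judges. For nonrandom thresholds it is the usual estimand of a judge design.

\begin{theorem}\label{thm:het}
Let Assumption~\ref{ass:het} hold. Let $\mathcal E$ be the event that $|\hat\lambda|\geq1/K$, $s>0$ and $\sum_j\Delta_j^4/k\leq Ks^4$. There is a $C$, depending only on $\alpha$ and $K$, such that for all $k,m\geq2$,
\[
\Pr\Big(\mathcal E\text{ and }\dist(\beta^*,\B)>C\big[(|\hat\lambda|\sqrt k)^{-1/2}+m^{-1/4}\big]\Big)\leq\alpha .
\]
\end{theorem}

The reason is that heterogeneity and clustering cannot both matter much when caseloads are large. If the thresholds are close together, the cases on which judges disagree have nearly the same expected effect. If they are far apart, the first stage is strong and the bias from clustering is small. The two regimes meet at $\hat\lambda=\sqrt m$, and the same estimator \eqref{eq:roots} works in both. We do not show that the term $m^{-1/4}$ is optimal.

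\section{Concluding remarks}\label{sec:conclusion}
Clustering on the judge leaves the effect identified up to a reflection around the limit of the JIVE, and it lowers the attainable rate at a fixed strength from $k^{-1/2}$ to $k^{-1/4}$. Neither loss can be avoided without further assumptions. A researcher who suspects such clustering can report $\hat r$ next to the JIVE, together with the set $\mathcal C$. Computing $\hat r$ takes one more quadratic form in a matrix that the JIVE already uses.

The results rely on the exclusion restriction. Direct effects of judges on outcomes can raise $Q$ and mask the bias, and Lemma~\ref{lem:nothing} shows that some restriction of this kind is needed. Sections~\ref{sec:optimal} to~\ref{sec:het} cover the balanced design only, and the confidence set assumes a constant effect. Confidence sets for $\beta^*$ and the optimal dependence on $m$ in Theorem~\ref{thm:het} remain open.

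\begin{thebibliography}{99}\small
\bibitem[Angrist et~al.(1999)]{aik1999} Angrist, J.~D., G.~W. Imbens and A.~B. Krueger (1999). Jackknife instrumental variables estimation. \emph{Journal of Applied Econometrics} 14, 57--67.
\bibitem[Chao et~al.(2012)]{chao2012} Chao, J.~C., N.~R. Swanson, J.~A. Hausman, W.~K. Newey and T.~Woutersen (2012). Asymptotic distribution of JIVE in a heteroskedastic IV regression with many instruments. \emph{Econometric Theory} 28, 42--86.
\bibitem[Chao et~al.(2023)]{csw2023} Chao, J.~C., N.~R. Swanson and T.~Woutersen (2023). Jackknife estimation of a cluster-sample IV regression model with many weak instruments. \emph{Journal of Econometrics} 235, 1747--1769.
\bibitem[Chen et~al.(2016)]{chen2016} Chen, D.~L., T.~J. Moskowitz and K.~Shue (2016). Decision making under the gambler's fallacy. \emph{Quarterly Journal of Economics} 131, 1181--1242.
\bibitem[Chyn et~al.(2025)]{cfl2025} Chyn, E., B.~Frandsen and E.~Leslie (2025). Examiner and judge designs in economics: A practitioner's guide. \emph{Journal of Economic Literature} 63, 401--439.
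\bibitem[Crudu et~al.(2021)]{crudu2021} Crudu, F., G.~Mellace and Z.~S\'andor (2021). Inference in instrumental variable models with heteroskedasticity and many instruments. \emph{Econometric Theory} 37, 281--310.
\bibitem[Frandsen et~al.(2025)]{flm2025} Frandsen, B., E.~Leslie and S.~McIntyre (2025). Cluster jackknife instrumental variables estimation. \emph{Review of Economics and Statistics}.
\bibitem[Goldsmith-Pinkham et~al.(2025)]{ghk2025} Goldsmith-Pinkham, P., P.~Hull and M.~Koles\'ar (2025). Leniency designs: An operator's manual. arXiv:2511.03572.
\bibitem[Graham(2008)]{graham2008} Graham, B.~S. (2008). Identifying social interactions through conditional variance restrictions. \emph{Econometrica} 76, 643--660.
\bibitem[Heckman and Vytlacil(2005)]{hv2005} Heckman, J.~J. and E.~Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. \emph{Econometrica} 73, 669--738.
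\bibitem[Imbens and Angrist(1994)]{ia1994} Imbens, G.~W. and J.~D. Angrist (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62, 467--475.
\bibitem[Imbens and Rosenbaum(2005)]{ir2005} Imbens, G.~W. and P.~R. Rosenbaum (2005). Robust, accurate confidence intervals with a weak instrument. \emph{Journal of the Royal Statistical Society A} 168, 109--126.
\bibitem[Ingster and Suslina(2003)]{ingster2003} Ingster, Y.~I. and I.~A. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\bibitem[Koles\'ar et~al.(2015)]{kolesar2015} Koles\'ar, M., R.~Chetty, J.~Friedman, E.~Glaeser and G.~W. Imbens (2015). Identification and inference with many invalid instruments. \emph{Journal of Business \& Economic Statistics} 33, 474--484.
\bibitem[Koles\'ar et~al.(2026)]{kmwz2026} Koles\'ar, M., P.~Min, W.~Wang and Y.~Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.
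\bibitem[Lee(2007)]{lee2007} Lee, L.-F. (2007). GMM and 2SLS estimation of mixed regressive, spatial autoregressive models. \emph{Journal of Econometrics} 137, 489--514.
\bibitem[Leibovitch(2016)]{leibovitch2016} Leibovitch, A. (2016). Relative judgments. \emph{Journal of Legal Studies} 45, 281--330.
\bibitem[Ligtenberg(2023)]{ligtenberg2023} Ligtenberg, J.~W. (2023). Inference in clustered IV models with many and weak instruments. arXiv:2306.08559.
\bibitem[Ligtenberg and Woutersen(2024)]{lw2024} Ligtenberg, J.~W. and T.~Woutersen (2024). Multidimensional clustering in judge designs. arXiv:2406.09473.
\bibitem[Massart(1990)]{massart1990} Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability} 18, 1269--1283.
\bibitem[Mikusheva et~al.(2025)]{msj2025} Mikusheva, A., M.~S{\o}lvsten and B.~Jing (2025). Estimation and exclusion restrictions in clustered linear models. arXiv:2508.12860.
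\bibitem[Mikusheva and Sun(2022)]{ms2022} Mikusheva, A. and L.~Sun (2022). Inference with many weak instruments. \emph{Review of Economic Studies} 89, 2663--2686.
\bibitem[Rigobon(2003)]{rigobon2003} Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Review of Economics and Statistics} 85, 777--792.
\bibitem[Sargan(1983)]{sargan1983} Sargan, J.~D. (1983). Identification and lack of identification. \emph{Econometrica} 51, 1605--1633.
\bibitem[Wu et~al.(2026)]{wu2026} Wu, J., H.~Shi and X.~Guo (2026). Inference for the cluster jackknife instrumental variables estimator with many instruments. arXiv:2612.05009.
\bibitem[Yap(2024)]{yap2024} Yap, L. (2024). Inference with many weak instruments and heterogeneity. arXiv:2408.11193.
\end{thebibliography}

\newpage
\begin{appendices}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Two roots}
\begin{lemma}\label{lem:algebra}
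If $\bs X'\bs A\bs X\neq0$, then for every $b$, with $q=|Q(b)/\bs X'\bs A\bs X|$,
\[
\dist(b,\B)=\big|\,|b-\hat\beta_J|-\hat r\,\big|\leq\min\{\sqrt q,\ q/\hat r\}.
\]
\end{lemma}

\begin{proof}
Let $x=|b-\hat\beta_J|$. If $Q(\hat\beta_J)/\bs X'\bs A\bs X\leq0$, then \eqref{eq:Q} gives $|x^2-\hat r^2|=q$. Otherwise $\hat r=0$ and $x^2\leq q$. In both cases $|x-\hat r|(x+\hat r)\leq q$. Now use $x+\hat r\geq\max\{|x-\hat r|,\hat r\}$. The second bound is read as $\infty$ if $\hat r=0$.
\end{proof}

\begin{lemma}\label{lem:perm}
Let $\bs e$ be a uniformly random within stratum permutation of a fixed vector. Then $\E((\bs e'\bs A\bs e)^2)\leq12\|\bs A\|_F^2\,\hat\sigma^4(\bs e)$.
\end{lemma}

\begin{proof}
Split $\bs e$ and $\bs A$ by strata into blocks $\bs e_t$ and $\bs A_{tu}$, and let $n_t$ be the size of stratum $t$. Each block $\bs A_{tu}$ has zero row and column sums, and $\bs A_{tt}$ has zero diagonal. So $\bs e_t'\bs A_{tu}\bs e_u$ averages to zero over the permutation of stratum $t$ alone, and likewise of stratum $u$ alone, also when $t=u$. Terms with different sets $\{t,u\}$ are therefore uncorrelated.

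The covariance matrix of $\bs e_t$ is $\hat\sigma_t^2(\bs I-\bs\iota\bs\iota'/n_t)$. For $t\neq u$ this gives $\E((\bs e_t'\bs A_{tu}\bs e_u)^2)=\hat\sigma_t^2\hat\sigma_u^2\|\bs A_{tu}\|_F^2$. These terms contribute $4\sum_{t<u}\hat\sigma_t^2\hat\sigma_u^2\|\bs A_{tu}\|_F^2\leq2\sum_{t\neq u}\hat\sigma_t^4\|\bs A_{tu}\|_F^2$.

If $n_t\leq3$, the restrictions on $\bs A_{tt}$ force it to be zero. Let $n_t\geq4$. Within the stratum, the sums of $A_{ij}A_{i'j'}$ over pairs $(i,j)$ and $(i',j')$ with two, one and no indices in common are $2$, $-4$ and $2$ times $\|\bs A_{tt}\|_F^2$. With $e_1,\dots,e_4$ four entries of $\bs e_t$,
\[
\E((\bs e_t'\bs A_{tt}\bs e_t)^2)=2\|\bs A_{tt}\|_F^2\E(e_1^2e_2^2-2e_1^2e_2e_3+e_1e_2e_3e_4)=\tfrac12\|\bs A_{tt}\|_F^2\E((e_1-e_2)^2(e_3-e_4)^2).
\]
Since $\sum_{i\neq j}(e_i-e_j)^2=2n_t(n_t-1)\hat\sigma_t^2$, the last expectation is at most
\[
\frac{4n_t(n_t-1)}{(n_t-2)(n_t-3)}\hat\sigma_t^4\leq24\hat\sigma_t^4 .
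\]
Adding the terms gives at most $12\sum_t\hat\sigma_t^4\sum_u\|\bs A_{tu}\|_F^2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
We have $Q(\beta)=\bs\varepsilon'\bs A\bs\varepsilon$. Under Assumption~\ref{ass:random} a random permutation does not change the distribution of $\bs\varepsilon$, so Lemma~\ref{lem:perm} gives $\E(Q(\beta)^2)\leq12\sigma^4\|\bs A\|_F^2$.

Under Assumption~\ref{ass:md}, let $S_{il}=\1\{l\in[G(i)]\}$. The symmetric matrix $\bs S$ has spectral norm at most $d$. If $A_{ij}A_{i'j'}\neq0$, then $S_{ij}=S_{i'j'}=0$. The moment $\E(\varepsilon_i\varepsilon_j\varepsilon_{i'}\varepsilon_{j'})$ vanishes unless each index is linked to another one, which then requires $S_{ii'}S_{jj'}=1$ or $S_{ij'}S_{ji'}=1$. With $|\bs A|$ the matrix of absolute values,
\[
\E(Q(\beta)^2)\leq2\sigma^4\tr(|\bs A|\bs S|\bs A|\bs S)\leq2d^2\sigma^4\|\bs A\|_F^2 .
\]
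In either case Markov's inequality gives $|Q(\beta)/\bs X'\bs A\bs X|\leq\sigma^2h^2$ with probability at least $1-\alpha$. Apply Lemma~\ref{lem:algebra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
The distribution of $\bs y-\bs X\beta$ is invariant under the group of within stratum permutations. Given its orbit it is thus uniform on that orbit, so $\Pr(p(\beta)\leq\alpha)\leq\alpha$.

If $p(b)>\alpha$, Lemma~\ref{lem:perm} and Markov's inequality give $Q(b)^2\leq12\|\bs A\|_F^2\hat\sigma^4(\bs y-\bs Xb)/\alpha$. Let $\hat\beta$ be the element of $\B$ nearest to $b$. The function $\hat\sigma$ is a seminorm with $\hat\sigma(\bs X)\leq1$. By Lemma~\ref{lem:algebra},
\[
|b-\hat\beta|\leq h\,\hat\sigma(\bs y-\bs Xb)\leq h\,\hat\sigma(\bs y-\bs X\hat\beta)+h|b-\hat\beta| .
\]
For $h\leq1/2$ the claim follows.
\end{proof}

\section{Optimality}
\subsection{Moments}
\begin{lemma}\label{lem:moments}
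In the balanced design, let the pairs $(u_i,v_i)$ be exchangeable within dockets and let the dockets be i.i.d. Suppose that $u_i$ and $v_i$ have fourth central moments at most one. Put $\kappa_u=\sqrt m\|\bar u_j-\E(\bar u_j)\|_4$ and similarly $\kappa_v$. Then $\bs u'\bs A\bs v/(k-1)$ has mean $m\cov(u_1,v_2)$ and standard deviation at most $(3\kappa_u\kappa_v+2)/\sqrt k$.
\end{lemma}

\begin{proof}
The statistic is $\bs u'\bs P\bs v/(k-1)-\bs u'\bs M\bs v/(n-k)$. The first term is a U-statistic in the dockets with kernel $m(\bar u_j-\bar u_l)(\bar v_j-\bar v_l)/2$. Its mean is $\cov(u_1,v_1)+(m-1)\cov(u_1,v_2)$. Its variance is at most $2/k$ times that of the kernel, hence at most $8\kappa_u^2\kappa_v^2/k$. The second term is the average of $k$ i.i.d.\ within docket covariances. Each is an average of terms $(u_i-u_l)(v_i-v_l)/2$, so it has mean $\cov(u_1,v_1)-\cov(u_1,v_2)$ and $L^2$ norm at most 2.
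\end{proof}

\subsection{A family of monotone judges}
Both lower bounds use the following construction. Code decisions as $S_i=2X_i-1$, and call a variable that is uniform on $\{-1,1\}$ a random sign. Fix $0<\theta\leq1/2$ and an effect $b$ with $|b|\leq1/4$. Let $g(y)=2e^{-4|y|}$ and $g_r(y)=g(y-rb/2)$ for $r=\pm1$. Let $\varphi$ be either $g$ or $(g_++g_-)/2$.

The \emph{latent data} of a case are a reference outcome $\tilde y$, a reference decision $\tilde S$ and an indicator of being marginal. The pair $(\tilde y,\tilde S)$ has density $H(y,r)=\varphi(y)/2$ on $\mathbb R\times\{-1,1\}$. Given $(\tilde y,\tilde S)=(y,r)$, the case is marginal with probability
\begin{equation}\label{eq:flag}
\frac{\theta g_r(y)}{(1-\theta)\varphi(y)+\theta g_r(y)} .
\end{equation}
The latent data are i.i.d.\ over cases, and so are the errors $\varepsilon=\tilde y-b(1+\tilde S)/2$. A variable with density $g$ has $L^4$ norm below $0.56$, so $\|\varepsilon-\E(\varepsilon)\|_4\leq0.56+|b|<1$.

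A judge takes one of three actions for her whole docket. Action 0 sets $S=\tilde S$ in all cases. Action $s=\pm1$ sets $S=s$ in the marginal cases and $S=\tilde S$ in the others. The outcome is
\begin{equation}\label{eq:outcome}
y=bX+\varepsilon=\tilde y+b(S-\tilde S)/2 .
\end{equation}
These judges are monotone, however the action is chosen. Order the cases in four classes: not marginal with $\tilde S=1$, marginal with $\tilde S=1$, marginal with $\tilde S=-1$, and not marginal with $\tilde S=-1$. Split $[0,1]$ into consecutive intervals whose lengths are the class probabilities, and draw $U$ uniformly from the interval of the class. Each action then corresponds to a threshold for $U$.

Define
\[
\psi(y,r)=r\Big(1-\frac{g_r(y)}{\varphi(y)}\Big),\qquad H_s=(1+s\theta\psi)H,\quad s=\pm1 .
\]
The function $\psi$ has mean zero under $H$. If $\varphi=g$, then $|\psi|\leq e^{2|b|}-1\leq3|b|$. If $\varphi=(g_++g_-)/2$, then $\psi=-(g_+-g_-)/(g_++g_-)$ and $|\psi|\leq\tanh(2|b|)\leq2|b|$. In both cases $H_s$ is a positive probability density.

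\begin{lemma}\label{lem:tilt}
Draw $(\tilde y,\tilde S)$ from $H_s$ instead of $H$, keep \eqref{eq:flag} and apply action $s$. Then $y$ and $S$ are independent, $y$ has density $\varphi$ and $\E(S)=s\theta$.
\end{lemma}

\begin{proof}
We have $2H_s(\cdot,-s)=(1-\theta)\varphi+\theta g_{-s}$ and $2H_s(\cdot,s)=(1+\theta)\varphi-\theta g_s$. By \eqref{eq:flag}, action $s$ moves the part $\theta g_{-s}$ of the first to decision $s$. By \eqref{eq:outcome} it shifts this part by $sb$, which turns it into $\theta g_s$. The resulting densities are $(1-\theta)\varphi/2$ and $(1+\theta)\varphi/2$.
\end{proof}

Let $P_0$ be the following model with $\beta=0$. Each judge draws a random sign $s$ and uses the threshold $(1+s\theta)/2$. The errors have density $g$ and are independent of the $U_i$ and the thresholds.

\begin{lemma}\label{lem:close}
For each $|b|\leq1/4$ there is a model $P^{(b)}$ with $\beta=b$ and monotone judges that satisfies Assumption~\ref{ass:iid} with $\|\varepsilon_i-\E(\varepsilon_i)\|_4\leq1$. The total variation distance between the distributions of $(\bs y,\bs X)$ under $P^{(b)}$ and $P_0$ is at most $\frac12[\exp(k(9m\theta^2b^2)^2/2)-1]^{1/2}$.
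\end{lemma}

\begin{proof}
Take $\varphi=g$. For a docket put $\Lambda_s=\prod_{i=1}^m(1+s\theta\psi(\tilde y_i,\tilde S_i))$ and $\Lambda=(\Lambda_++\Lambda_-)/2$. In $P^{(b)}$ the judge takes action $s=\pm1$ with probability $\Lambda_s/(2\Lambda)$.

Reweight the joint distribution of the action and the latent data by $\Lambda$. The action $s$ becomes a random sign. Given $s$, the pairs $(\tilde y_i,\tilde S_i)$ become i.i.d.\ with density $H_s$, and \eqref{eq:flag} is unchanged. By Lemma~\ref{lem:tilt} the observed docket is then distributed as under $P_0$. By the Cauchy--Schwarz inequality, the total variation distance for $k$ dockets is at most $\frac12[\E(\Lambda^2)^k-1]^{1/2}$. With $x=\theta^2\E(\psi^2)\leq9\theta^2b^2$,
\[
\E(\Lambda^2)=\tfrac12[(1+x)^m+(1-x)^m]\leq\cosh(mx)\leq\exp((mx)^2/2).\qedhere
\]
\end{proof}

\subsection{Exact equivalence}
\begin{proof}[Proof of Theorem~\ref{thm:twins}]
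Let $g_\pm$ be defined with the given $b>0$, and put $\varphi=(g_++g_-)/2$ and $t=(g_+-g_-)/(g_++g_-)$, so that $g_\pm=(1\pm t)\varphi$. For $w=\pm1$, model $w$ uses the latent data above with effect $wb$. In this model $g_r$ is replaced by $g_{wr}$ in \eqref{eq:flag}, while $\varphi$ and $H$ do not depend on $w$. It remains to specify how the judges choose their actions.

\emph{Step 1: an auxiliary experiment.} Fix $s=\pm1$. For each of $m$ cases draw, all independently, a variable $z$ with density $g$, two random signs $\rho$ and $\omega$, and a mark that is present with probability $\theta$. Define observed data $(y,S)$ and, for both values of $w$, reference data $(\tilde y^w,\tilde S^w)$ by
\[
\begin{array}{l|cc|cc}
 & y & S & \tilde y^w & \tilde S^w\\ \hline
\text{unmarked} & z+\omega b/2 & \rho & z+\omega b/2 & \rho\\
\text{marked} & z-\rho b/2 & s & z-wsb/2 & w\rho
\end{array}
\]
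If $\tilde S^w=-s$, call the case marginal in model $w$ exactly when it is marked. If $\tilde S^w=s$, draw its marginal status afresh from the rule \eqref{eq:flag} of model $w$. In both rows $y=\tilde y^w+wb(S-\tilde S^w)/2$. Hence, in either model, action $s$ turns the latent data into the same observed data $(y,S)$.

For $v=\pm1$ let $\bs\zeta^v$ have entries $z+\omega b/2$ for unmarked and $z-vb/2$ for marked cases. Then $\tilde{\bs y}^w=\bs\zeta^{ws}$. The entries of $\bs\zeta^v$ are i.i.d.\ with density $(1-\theta)\varphi+\theta g_{-v}=(1-v\theta t)\varphi$. Let $\mathcal F$ be generated by all $z$, $\omega$ and marks. The vector $\tilde{\bs S}^w$ consists of i.i.d.\ random signs and is independent of $\mathcal F$. By Bayes' rule, given $\tilde y^w$ and $\tilde S^w=-s$, a case is marked with probability $\theta g_{-ws}/((1-\theta)\varphi+\theta g_{-ws})$. This is the rule \eqref{eq:flag} of model $w$. So the latent docket in the auxiliary experiment has density $\Lambda^{ws}$ with respect to its true distribution in model $w$, where
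\[
\Lambda^v=\prod_{i=1}^m\big(1-v\theta\,t(\zeta_i^v)\big).
\]

\emph{Step 2: the judges.} Let $a=1/\max\{1,\Lambda^+,\Lambda^-\}$. This weight is $\mathcal F$-measurable and depends on neither $s$ nor $w$. For a variable $V$ in the auxiliary experiment, write $\nu_s[V]$ for the measure $E\mapsto\E(a\1\{V\in E\})$. For the latent docket of model $w$, this measure has density
\[
q_{w,s}=\Lambda^{ws}\E(a\mid\text{latent docket of model }w)\leq1
\]
with respect to the true distribution. In model $w$, each judge draws a random sign $s$ as her type, independently of her cases. She takes action $s$ with probability $q_{w,s}$, evaluated at her latent docket, and action 0 otherwise. This rule is symmetric in the cases, so Assumption~\ref{ass:iid} holds.

\emph{Step 3: the observed distribution.} Action 0 reveals the reference data. The observed docket of a judge of type $s$ therefore has distribution
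\begin{equation}\label{eq:observed}
\nu_s[\bs y,\bs S]+H^{\otimes m}-\nu_s[\bs\zeta^{ws},\tilde{\bs S}^w].
\end{equation}
The first two terms do not depend on $w$. The third depends on $(w,s)$ only through the product $ws$, because $\tilde{\bs S}^w$ is uniform and independent of $\mathcal F$. The average of \eqref{eq:observed} over $s$ is thus the same in both models.

\emph{Step 4: the first stage.} Let $p_1$ and $p_2$ be the expectations of $a$ given that case 1, respectively cases 1 and 2, are marked. Given $\mathcal F$, the decisions $S_i$ of unmarked cases are independent random signs. Hence \eqref{eq:observed} gives
\begin{equation}\label{eq:firststage}
\E(S_1|s)=s\theta p_1,\qquad \E(S_1S_2|s)=\theta^2p_2 .
\end{equation}
Now $1-a\leq\sum_v(1-1/\Lambda^v)_+$. As $|t|\leq2b$ and $4m\theta^2b^2\leq0.01$,
\[
\E((1-1/\Lambda^v)_+)=\tfrac12\int|\Lambda^v-1|\,\varphi^{\otimes m}\leq\tfrac12\big[(1+4\theta^2b^2)^m-1\big]^{1/2}\leq\tfrac12(e^{0.01}-1)^{1/2}.
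\]
Conditioning on a case being marked multiplies the density of $\bs\zeta^v$ by $g_{-v}/((1-\theta)\varphi+\theta g_{-v})$, which is at most 2 since $\varphi\geq g_{-v}/2$. Therefore $p_1,p_2\geq1-4(e^{0.01}-1)^{1/2}>1/2$. The conviction rates $(1\pm\theta p_1)/2$ of the two types differ by at least $\theta/2$.
\end{proof}

\subsection{Minimax rates}
\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{Upper bounds.} The overall conviction rate has variance at most $1/(4k)$, so it lies in $[1/8,7/8]$ with probability at least $1-16/k$. Then
\begin{equation}\label{eq:overlap}
\bs X'(\bs I-\bs P_\iota)\bs X\geq7n/64 .
\end{equation}
Also $\E(\bs\varepsilon'(\bs I-\bs P_\iota)\bs\varepsilon)\leq n$. By the Cauchy--Schwarz and Markov inequalities, $|\hat\beta_O-\beta|\leq C$ with probability at least $0.9$ if $k\geq320$. This covers $\lambda\leq1$ in (i) and $\lambda\sqrt k\leq1$ in (ii).

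Let $\lambda>1$. Since $\hat\lambda\geq-1/2$, the event $|\hat\lambda|\geq\lambda$ implies $\bs X'\bs P\bs X\geq(k-1)\lambda$. The error of two stage least squares is at most $(\bs\varepsilon'\bs P\bs\varepsilon/\bs X'\bs P\bs X)^{1/2}$, and $\E(\bs\varepsilon'\bs P\bs\varepsilon)\leq k-1$. So the error is at most $(20/\lambda)^{1/2}$ with probability at least $0.9$.

Every model in $\mathcal P(\lambda)$ satisfies Assumption~\ref{ass:random} with $\sigma^2=2$, because the sample variance is an average of terms $(\varepsilon_i-\varepsilon_l)^2/2$. Theorem~\ref{thm:roots} with $\alpha=0.05$ gives $\dist(\beta,\B)\leq C(\lambda\sqrt k)^{-1/2}$ with probability at least $0.9$.

\emph{Choice of $\theta$.} Let $m\theta^2=16\lambda+C_1/\sqrt k$ for a constant $C_1$. As $\lambda\leq m/128$, we have $\theta\leq1/2$ and $m\theta^2\leq16\lambda+1$ once $k_0$ is large relative to $C_1$. Consider $P_0$ and the two models of Theorem~\ref{thm:twins}. In all three $\E(X_i)=1/2$ and, using \eqref{eq:firststage},
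\[
\E(\hat\lambda)=m\cov(X_1,X_2)\geq m\theta^2/8\geq\lambda+m\theta^2/16 .
\]
Under $P_0$ the $S_i$ are i.i.d.\ with mean $s\theta$ given $s$, so $\kappa_X^2\leq C(1+m\theta^2)$. The same bound holds in the other two models, since by \eqref{eq:observed} their distribution of the decisions in a docket is at most that under $P_0$ plus the uniform distribution. Lemma~\ref{lem:moments} and Chebyshev's inequality give
\[
\Pr(\hat\lambda<\lambda)\leq C\Big(\frac{1+m\theta^2}{m\theta^2\sqrt k}\Big)^2\leq C\Big(\frac1{C_1}+\frac1{\sqrt k}\Big)^2\leq0.01
\]
if first $C_1$ and then $k_0$ are chosen large enough. So the three models belong to $\mathcal P(\lambda)$.

\emph{Lower bound in (i).} Take the largest $b$ allowed in Theorem~\ref{thm:twins}, which is at least $c(1+\lambda)^{-1/2}$. For $r<b$, the events that an estimate is within $r$ of $b$ and within $r$ of $-b$ are disjoint. They cannot both have probability at least $0.9$ under the common distribution of the data. Hence $R_1(\lambda)\geq b$.

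\emph{Lower bounds in (ii) and (iii).} We have $m\theta^2\sqrt k=16\lambda\sqrt k+C_1$. By Lemma~\ref{lem:close} we can choose $b_1=c(1+\lambda\sqrt k)^{-1/2}\leq1/4$ such that, for $0<u\leq1$ and $|b|\leq ub_1$, the total variation distance between $P^{(b)}$ and $P_0$ is at most $0.01u^2$. Under such a $P^{(b)}$, $|\E(X_i)-1/2|\leq0.01$ and $\Pr(\hat\lambda\geq\lambda)\geq0.98$, so $P^{(b)}\in\mathcal P(\lambda)$. Let $\mathcal S$ be any set computed from the data, with length $|\mathcal S|$. Averaging its coverage under $P^{(b)}$ over $b\in[-ub_1,ub_1]$ gives
\begin{equation}\label{eq:coverage}
\inf_{\mathcal P(\lambda)}\Pr(\beta\in\mathcal S)\leq\E_{P_0}\Big(\min\Big\{1,\frac{|\mathcal S|}{2ub_1}\Big\}\Big)+0.01u^2 .
\end{equation}
With $u=1$, coverage $0.9$ requires $\E_{P_0}(|\mathcal S|)\geq1.78b_1$. This is the first claim of (iii). The points within $r$ of a list of $L$ numbers form a set of length at most $2Lr$, which gives (ii). If $|\mathcal S|=o_p(b_1)$ under $P_0$, the first term in \eqref{eq:coverage} tends to zero for each $u$. Letting $u\to0$ gives the second claim of (iii). All models used for the lower bounds have monotone judges.
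\end{proof}

\section{Choosing a root}
\begin{proof}[Proof of Theorem~\ref{thm:id}]
For any $b$ the residuals $y_i-bX_i$ are identically distributed and have finite fourth moments. So $b$ is in the identified set exactly when they are mutually independent within a docket. Since $\cov(\varepsilon_1,\varepsilon_2)=0$, \eqref{eq:bias} gives
\[
\cov(y_1-bX_1,\,y_2-bX_2)=\cov(X_1,X_2)(b-\beta)(b-\beta^\circ).
\]
Only $\beta$ and $\beta^\circ$ can therefore qualify, which proves the first claim.

By Lemma~\ref{lem:moments}, after rescaling, the coefficients of $Q(b)/(k-1)$ converge in probability to those of $m$ times this polynomial. Hence $(\hat\beta_-,\hat\beta_+)\toprob(\min\{\beta,\beta^\circ\},\max\{\beta,\beta^\circ\})$. If $\beta^\circ=\beta$ we are done. For each $b$, the law of large numbers and dominated convergence show that $\hat T(b)$ converges to its population version $T(b)$, which is zero exactly when the residuals are independent. Moreover $\hat T$ is Lipschitz with constant $2m$, because $|X_i|\leq1$. Its values at the two roots thus converge to $T(\beta)=0$ and $T(\beta^\circ)$. If $\beta^\circ$ is not in the identified set, then $T(\beta^\circ)>0$ and the right root is chosen with probability tending to one.
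\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $\beta'$ be the point nearest to $\beta$ on the segment from $\hat\beta_J$ to $\hat\beta_O$. By the definition of $\hat\beta_C$, $|\hat\beta_C-\beta'|\leq|\hat r-|\beta'-\hat\beta_J||\leq\dist(\beta,\B)+|\beta'-\beta|$. Hence
\begin{equation}\label{eq:segment}
|\hat\beta_C-\beta|\leq\dist(\beta,\B)+2|\beta'-\beta| .
\end{equation}
With $\hat v=\bs X'(\bs I-\bs P_\iota)\bs X/n$, write
\[
\hat\beta_J-\beta=\frac{m\cov(X_1,\varepsilon_2)+e_J}{\hat\lambda},\qquad \hat\beta_O-\beta=\frac{\cov(X_1,\varepsilon_1)+e_O}{\hat v},
\]
where $e_J$ and $e_O$ are the sampling errors in $\bs X'\bs A\bs\varepsilon/(k-1)$ and $\bs X'(\bs I-\bs P_\iota)\bs\varepsilon/n$. Let $\hat\lambda>0$. Without $e_J$ and $e_O$, the two estimates would lie on opposite sides of $\beta$ by Assumption~\ref{ass:curve}. So $|\beta'-\beta|\leq\max\{|e_J|/\hat\lambda,\,|e_O|/\hat v\}$.

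The errors are i.i.d., so $\kappa_\varepsilon^4\leq3$, and Lemma~\ref{lem:moments} gives $\|e_J\|_2\leq C(1+\kappa_X)/\sqrt k$. After centring $X_i$ and $\varepsilon_i$ at their means, $e_O$ is a centred average of $k$ i.i.d.\ terms with variance at most one, minus the product of the two sample means. So $\|e_O\|_2\leq2/\sqrt k$. The claim follows from \eqref{eq:segment}, Theorem~\ref{thm:roots}, \eqref{eq:overlap} and Markov's inequality.
\end{proof}

\section{Heterogeneous effects}
\begin{proof}[Proof of Theorem~\ref{thm:het}]
Write $\ell=|\hat\lambda|$. In this proof $V=O_p(V')$ means that for each $\alpha$ there is a $C$, depending only on $\alpha$ and $K$, with $\Pr(\mathcal E\text{ and }|V|>CV')\leq\alpha$.

\emph{Step 1: preliminaries.} Define the seminorm $\|\bs u\|_*^2=\bs u'\bs P\bs u+\gamma\bs u'\bs M\bs u$. Then $|\bs u'\bs A\bs v|\leq\|\bs u\|_*\|\bs v\|_*$ and $\|\bs A\bs u\|\leq\|\bs u\|_*$. If the pairs $(u_i,v_i)$ are independent over $i$, with means that do not depend on $i$ and variances at most one, then
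\begin{equation}\label{eq:basic}
\E(\|\bs u\|_*^2)\leq2k,\qquad\E((\bs u'\bs A\bs v)^2)\leq2\|\bs A\|_F^2\leq4k .
\end{equation}
Let $F_j$ be the empirical distribution function of the $U_i$ in docket $j$, and $G_j=\sqrt m\sup_{v\in[0,1]}|F_j(v)-v|$. We have $\Pr(G_j>x)\leq2e^{-2x^2}$ \citep{massart1990}, so $\sum_j(G_j^2+G_j^4)=O_p(k)$.

Let $\bs\vartheta$ have entries $\Theta_{J(i)}$. Then $\|\bs P\bs\vartheta\|^2=kms^2$. Since $\bar X_j=F_j(\Theta_j)$, we have $\|\bs P(\bs X-\bs\vartheta)\|^2\leq\sum_jG_j^2$. Also $\|\bs P\bs X\|^2\leq k(\ell+1/2)$, and $\ell\geq1/K$ on $\mathcal E$. Hence
\begin{equation}\label{eq:spread}
\|\bs P(\bs X-\bs\vartheta)\|=O_p(\sqrt k),\qquad1+ms^2=O_p(\ell).
\end{equation}

\emph{Step 2: the case $\ell\leq\sqrt m$.} Put $\beta_0=\tau(\bar\Theta)$, $f_i=f(\Phi_i)$, $x_i^v=\1\{U_i\leq v\}$ and $\xi_i=y_i-f_i-\tau(U_i)X_i$. Then $\bs y-\bs X\beta_0=\bs e+\bs\xi+\bs\delta$, with
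\[
e_i=f_i+(\tau(U_i)-\beta_0)x_i^{\bar\Theta}=f_i-\int_0^{\bar\Theta}\tau'(v)x_i^v\,\mathrm dv,\qquad\delta_i=(\tau(U_i)-\beta_0)(X_i-x_i^{\bar\Theta}).
\]
The integral form gives bounds that do not involve the thresholds:
\begin{align*}
|\bs e'\bs A\bs e|&\leq|\bs f'\bs A\bs f|+2K\int_0^1|\bs f'\bs A\bs x^v|\,\mathrm dv+K^2\int_0^1\!\!\int_0^1|(\bs x^u)'\bs A\bs x^v|\,\mathrm du\,\mathrm dv,\\
\|\bs e\|_*&\leq\|\bs f\|_*+K\int_0^1\|\bs x^v\|_*\,\mathrm dv .
\end{align*}
By \eqref{eq:basic} both are $O_p(\sqrt k)$. Given the files and thresholds, the $\xi_i$ are independent with mean zero and variance at most one. So $\bs\xi'\bs A\bs\xi$ and $\|\bs\xi\|_*$ are $O_p(\sqrt k)$. So is $\bs\xi'\bs A\bs e$, whose conditional variance is at most $\|\bs e\|_*^2$.

In docket $j$, $X_i$ differs from $x_i^{\bar\Theta}$ in $N_j\leq m|\Delta_j|+2\sqrt mG_j$ cases. For these $|\delta_i|\leq K|\Delta_j|$, and for the others $\delta_i=0$. Using $\gamma\leq2/m$ and $N_j\leq N_j^2$, then the definition of $\mathcal E$ and \eqref{eq:spread},
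\[
\|\bs\delta\|_*^2\leq\frac{3K^2}m\sum_j\Delta_j^2N_j^2\leq CK^2\sum_j\Big(m\Delta_j^4+\frac{G_j^4}m\Big)=O_p\Big(\frac{k\ell^2}m\Big).
\]
Thus $Q(\beta_0)=O_p(\sqrt k+k\ell/\sqrt m+k\ell^2/m)$. Lemma~\ref{lem:algebra} gives
\[
\dist(\beta_0,\B)=O_p\big((\ell\sqrt k)^{-1/2}+m^{-1/4}+(\ell/m)^{1/2}\big).
\]
Finally $|\mu(\Theta_j)-\mu(\bar\Theta)-\beta_0\Delta_j|\leq K\Delta_j^2/2$. On $\mathcal E$, by the Cauchy--Schwarz inequality,
\[
|\beta^*-\beta_0|\leq\frac{K\sum_j|\Delta_j|^3}{2\sum_j\Delta_j^2}\leq\frac{K^{3/2}s}2=O_p\big((\ell/m)^{1/2}\big).
\]
When $\ell\leq\sqrt m$ we have $(\ell/m)^{1/2}\leq m^{-1/4}$, which gives the claim.

\emph{Step 3: the case $\ell>\sqrt m$.} Now $\hat\lambda=\ell>1$, because $\hat\lambda\geq-1/2$. Let $\bs u=\bs y-\bs X\beta^*$ and let $\bs w$ have entries $\mu(\Theta_{J(i)})-\beta^*\Theta_{J(i)}$. By the definition of $\beta^*$, $\bs\vartheta'\bs P\bs w=0$ and $|\beta^*|\leq K$. The entries of $\bs w$ are a $2K$-Lipschitz function of those of $\bs\vartheta$, so $\|\bs P\bs w\|\leq2K\|\bs P\bs\vartheta\|=O_p(\sqrt{k\ell})$.

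The mean of $(\tau(U_i)-\beta^*)X_i-w_i$ over docket $j$ is $\int_0^{\Theta_j}(\tau(v)-\beta^*)\,\mathrm d(F_j(v)-v)$. Integration by parts bounds its absolute value by $3KG_j/\sqrt m$. Together with $\|\bs f+\bs\xi\|_*=O_p(\sqrt k)$ this gives $\|\bs P(\bs u-\bs w)\|=O_p(\sqrt k)$. The vector $\bs u-\bs f-\bs\xi$ has entries bounded by $2K$ and $\gamma n\leq2k$, so $\gamma\bs u'\bs M\bs u=O_p(k)$. Also $\gamma\bs X'\bs M\bs X\leq k$. With \eqref{eq:spread},
\[
\bs X'\bs A\bs u=(\bs X-\bs\vartheta)'\bs P\bs w+\bs X'\bs P(\bs u-\bs w)-\gamma\bs X'\bs M\bs u=O_p(k\sqrt\ell).
\]
Therefore $\hat\beta_J-\beta^*=O_p(\ell^{-1/2})$. Since $Q(\beta^*)\geq-\gamma\bs u'\bs M\bs u$, \eqref{eq:Q} gives
\[
\hat r^2\leq(\hat\beta_J-\beta^*)^2+\frac{\gamma\bs u'\bs M\bs u}{(k-1)\ell}=O_p(1/\ell).
\]
Both roots are thus within $O_p(\ell^{-1/2})$ of $\beta^*$, and $\ell^{-1/2}<m^{-1/4}$.
\end{proof}

\end{appendices}
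\end{document}
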